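\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Col}{\mathbf{Col}}
\DeclareMathOperator*{\avg}{avg}

\begin{document}
\title[Decoupling for Weyl sums in two dimensions]
{A short proof of decoupling for Weyl sums in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the decoupling theorem of Bourgain and Demeter
for the quadratic and cubic Parsell--Vinogradov surfaces. The Loomis--Whitney
inequality in $\R^3$ takes the place of the Brascamp--Lieb, multilinear Kakeya
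and multilinear restriction theorems.
\end{abstract}
\maketitle

\section{Introduction}

Let $k\in\{2,3\}$ and $n=\frac{k(k+3)}2$, so that $n=5$ or $n=9$. Consider the
surface in $\R^n$ parametrized by
$$\Phi(u)=(u^\alpha)_{1\le|\alpha|\le k},\qquad u=(t,s)\in[0,1]^2,$$
and its extension operator
$$Eg(x)=\int g(u)e^{2\pi i x\cdot\Phi(u)}\,du,\qquad E_\Delta g=E(g1_\Delta).$$
To a ball $B\subset\R^n$ with center $c(B)$ and radius $N\ge1$ we attach the
weight $w_B(x)=(1+|x-c(B)|/N)^{-100n}$. Denote by $D_k(N,p)$ the best constant in
$$\|Eg\|_{L^p(w_B)}\le D_k(N,p)
\Big(\sum_{\Delta}\|E_\Delta g\|_{L^p(w_B)}^p\Big)^{1/p}.$$
Here $g$ is any integrable function supported in $[0,1]^2$, $B$ is any ball of
radius $N$, and the squares $\Delta$ have side length $N^{-1/k}$ and tile
$[0,1]^2$. Overlapping covers are discussed in Remark~\ref{covers}.

We will prove the main theorem of \cite{BD}.

\begin{theorem}[Bourgain--Demeter]\label{main}
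Let $\epsilon>0$.
\begin{enumerate}
\item $(k=2)$ We have
$$D_2(N,p)\lesssim_{\epsilon,p}N^{\frac12-\frac1p+\epsilon}\quad(2\le p\le8),
\qquad
D_2(N,p)\lesssim_{\epsilon,p}N^{1-\frac5p+\epsilon}\quad(p\ge8).$$
\item $(k=3)$ We have
$$D_3(N,p)\lesssim_{\epsilon,p}N^{\frac23(\frac12-\frac1p)+\epsilon}
\quad(2\le p\le16).$$
\end{enumerate}
\end{theorem}

The cubic estimate was later pushed to the critical exponent $p=20$ by Bourgain,
Demeter and Guo \cite{BDG}; we do not recover that extension. Guo and Zhang
\cite{GZ} settled all degrees and dimensions, and Guo and Zorin-Kranich
\cite{GZK} streamlined and generalized their argument. The quadratic case is also
covered by \cite{GOZZ}. All these proofs rest on a finiteness criterion for
Brascamp--Lieb inequalities, such as the one in \cite{BCCT}, and on a Kakeya-type
version of these inequalities, such as the one in \cite{BBFL}. They also involve a
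rank condition that must be examined on every subspace of $\R^n$.

None of this is needed here. Two observations, which we have not found in the
literature, account for the difference. The first is that the relevant
Brascamp--Lieb inequality already holds for $m=4$ tangent planes in $\R^5$ and for
$m=6$ tangent planes in $\R^9$, and that it follows from Loomis--Whitney in
$\R^3$. To see that the planes can be put in the required position, it is enough
to inspect one configuration.

The second is that these values of $m$ are small. At the endpoints $p=8$ and
$p=16$, each factor of an $m$-linear expression carries the exponent $p/m\ge2$.
Convexity then moves the sums produced by $L^2$ orthogonality outside the
integral, at no cost beyond the one that $l^p$ decoupling allows. Each factor
therefore lives on a single small square at every stage. Its tangent plane is
fixed, and no Kakeya-type estimate is called for. In \cite{BD} the number of
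factors grows with an auxiliary parameter, which rules this out.

The rest of the strategy is borrowed. The passage from a scale $\rho$ to $\rho^2$
through $L^2$ orthogonality and H\"older's inequality, and the use of trivial
decoupling near curves, come from \cite{BD15,BD}. The reduction to a multilinear
estimate is a form of the Bourgain--Guth argument \cite{BG}. Keeping each factor
on a single small piece is the idea behind the bilinear proofs for curves due to
Li \cite{Li} and to Guo, Li, Yung and Zorin-Kranich \cite{GLYZ}, which in turn draw
on Wooley's efficient congruencing \cite{Woo}. The formulation with boxes and
normalized sums follows \cite{GZK}.

The proof occupies Sections \ref{sLW}--\ref{sproof}. Apart from the
Loomis--Whitney inequality, it uses only the inequalities of H\"older and
Bernstein and the theorems of Plancherel and Riesz--Thorin.

\section{Consequences in number theory}

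For completeness we recall the application given in \cite{BD}; it is not used
later. Following \cite{PPW}, let $J_{s,k,2}(X)$ count the solutions
$u_i\in\{1,\ldots,X\}^2$ of
$$\Phi(u_1)+\ldots+\Phi(u_s)=\Phi(u_{s+1})+\ldots+\Phi(u_{2s}).$$

\begin{corollary}
We have $J_{s,2,2}(X)\lesssim_{\epsilon,s}X^\epsilon(X^{2s}+X^{4s-8})$ for all
$s\ge1$, and $J_{s,3,2}(X)\lesssim_\epsilon X^{2s+\epsilon}$ for $1\le s\le8$.
\end{corollary}

\begin{proof}
Take $N=X^k$, and let each $g1_\Delta$ converge to a unit mass at the upper right
corner of $\Delta$. Then $|E_\Delta g|\to1$. The limit of $Eg$ has period $N$ in
each variable, and the mean of the $2s$-th power of its modulus is $J_{s,k,2}(X)$.
Hence $J_{s,k,2}(X)\lesssim X^2D_k(X^k,2s)^{2s}$, and Theorem~\ref{main} applies.
\end{proof}

\section{A Loomis--Whitney inequality}\label{sLW}

From now on we fix
$$p=2n-2,\qquad m=\frac{n+3}2,\qquad q=\frac pm.$$
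Thus $(p,m,q)=(8,4,2)$ if $k=2$, and $(p,m,q)=(16,6,\frac83)$ if $k=3$. In both
cases $q\ge2$. The \emph{spectrum} of a function is the support of its Fourier
transform. Bernstein's inequality states that $\|F\|_{r_2}\lesssim\|F\|_{r_1}$ for
$1\le r_1\le r_2\le\infty$, if the spectrum of $F$ lies in a ball of radius $O(1)$.

Identify $y\in\R^n$ with the polynomial $y\cdot\Phi$, and for $a\in\R^2$ define
$$\pi_a:\R^n\to\R^2,\qquad \pi_ay=\nabla(y\cdot\Phi)(a).$$
The two rows of $\pi_a$ span the tangent plane $V(a)$, so $\ker\pi_a=V(a)^\perp$.

Let $\mathbf a=(a_1,\ldots,a_m)\in(\R^2)^m$. Since $2(m-3)=n-3$, we have a map
$$\Pi=(\pi_{a_4},\ldots,\pi_{a_m}):\R^n\to\R^{n-3}.$$
For $i=1,2,3$ let $v_i\in\R^n$ be the cross product of the $n-1$ rows of
$(\Pi,\pi_{a_i})$, that is, the vector of signed maximal minors. It spans the
kernel of $(\Pi,\pi_{a_i})$ if that kernel is a line, and vanishes otherwise. The
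Gram determinant
$$G_0(\mathbf a)=\det(v_i\cdot v_j)_{1\le i,j\le3}$$
is a polynomial in $\mathbf a$.

\begin{lemma}\label{nonzero}
$G_0$ does not vanish identically.
\end{lemma}

\begin{proof}
If $k=2$, take $a_4=(0,0)$ and $h(z)=z^2$. If $k=3$, take $a_4=(0,0)$,
$a_5=(1,0)$, $a_6=(0,1)$ and $h(z)=3z^2-2z^3$. In both cases $\ker\Pi$ has the
basis
$$h(t),\qquad h(s),\qquad h(t+s).$$
This is clear for $k=2$. For $k=3$ the equations $\Pi y=0$ read
$$y_{10}=y_{01}=2y_{20}+3y_{30}=2y_{02}+3y_{03}=y_{11}+y_{21}=y_{11}+y_{12}=0.$$
Their solutions are spanned by $h(t)$, $h(s)$ and $ts(1-t-s)$, and
$h(t+s)=h(t)+h(s)+6ts(1-t-s)$.

The gradients of the three basis elements are
$$h'(t)(1,0),\qquad h'(s)(0,1),\qquad h'(t+s)(1,1).$$
Take $a_1=(0,2)$, $a_2=(2,0)$, $a_3=(2,-2)$. Since $h'(0)=0$ and $h'(\pm2)\ne0$,
at $a_i$ the $i$-th gradient vanishes and the other two are independent. So $v_i$
is a nonzero multiple of the $i$-th basis element, and $G_0(\mathbf a)\neq0$.
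\end{proof}

Let $G(\mathbf a)$ be the product of the values of $G_0$ at the $m$ cyclic shifts
of $\mathbf a$. This is again a nonzero polynomial.

\begin{proposition}\label{BL}
Let $a_1,\ldots,a_m\in[0,1]^2$ satisfy $|G(\mathbf a)|\ge\nu>0$. Then for all
measurable $H_j:\R^2\to[0,\infty)$
$$\int_{\R^n}\prod_{j=1}^mH_j(\pi_{a_j}y)^{\frac n{2m}}\,dy
\lesssim_\nu\prod_{j=1}^m\Big(\int H_j\Big)^{\frac n{2m}}.$$
\end{proposition}

\begin{proof}
Since $G_0(\mathbf a)\ne0$, the map $\Pi$ is onto and $v_1,v_2,v_3$ form a basis of
its kernel. Introduce coordinates $(w,z)\in\R^{n-3}\times\R^3$ by
$$y=\Pi^T(\Pi\Pi^T)^{-1}w+z_1v_1+z_2v_2+z_3v_3,$$
so that $\Pi y=w$. Fix $w$ and $i\le3$. The kernel of $\pi_{a_i}$ on $\ker\Pi$ is
$\R v_i$. Thus $\pi_{a_i}y$ does not depend on $z_i$, and is an invertible affine
function of the other two entries of $z$. We may therefore use the Loomis--Whitney
inequality \cite{LW}
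$$\int_{\R^3}\big(F_1(z_2,z_3)F_2(z_1,z_3)F_3(z_1,z_2)\big)^{1/2}dz
\le\prod_{i=1}^3\Big(\int F_i\Big)^{1/2},\qquad F_i\ge0,$$
which is Cauchy--Schwarz in $z_1$ followed by Cauchy--Schwarz in $(z_2,z_3)$.
Integrating afterwards in $w$ gives
$$\int_{\R^n}\prod_{j\le3}H_j(\pi_{a_j}y)^{1/2}\prod_{j\ge4}H_j(\pi_{a_j}y)\,dy
\le C(\mathbf a)\prod_{j\le3}\Big(\int H_j\Big)^{1/2}\prod_{j\ge4}\int H_j.$$
The constant $C(\mathbf a)$ comes from the Jacobians of these changes of variables.
It is continuous where $G_0\ne0$, hence bounded on the compact set
$\{\mathbf a\in[0,1]^{2m}:|G(\mathbf a)|\ge\nu\}$.

The same inequality holds for each cyclic shift of the indices. Over all $m$
shifts, the exponents of any given $H_j$ add up to $m-\frac32=\frac n2$. Take the
geometric mean of the $m$ inequalities and apply H\"older's inequality.
\end{proof}

\begin{corollary}\label{flat}
Let $\mathbf a$ be as in Proposition~\ref{BL}. Let $F_1,\ldots,F_m$ be Schwartz
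functions, with the spectrum of $F_j$ within distance $O(1)$ of a translate of
$V(a_j)$. Then
$$\int_{\R^n}\prod_{j=1}^m|F_j|^q
\lesssim_\nu\prod_{j=1}^m\|F_j\|_2^{q/2}\|F_j\|_p^{q/2}.$$
\end{corollary}

\begin{proof}
Put $r=2p/n$, and let $H_j(w)$ be the supremum of $|F_j|^r$ on the fiber
$\pi_{a_j}^{-1}(w)$. This fiber is a translate of $V(a_j)^\perp$, so the
restriction of $F_j$ to it has spectrum in a ball of radius $O(1)$. Bernstein's
inequality on each fiber gives $\int H_j\lesssim\|F_j\|_r^r$. Since
$\frac qr=\frac n{2m}$, Proposition~\ref{BL} bounds the left hand side by a
multiple of $\prod_j\|F_j\|_r^q$. Finally, $p=2n-2$ means that
$\frac1r=\frac12(\frac12+\frac1p)$, and so $\|F_j\|_r^2\le\|F_j\|_2\|F_j\|_p$.
\end{proof}

\section{Transversality}

The numbers $\delta,\rho,1/K\in(0,1]$ will always be powers of $2$. Let
$\Col(\rho)$ be the collection of closed dyadic squares of side length $\rho$ in
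$[0,1]^2$. The lower left corner of a square $\tau$ is denoted by $c_\tau$.

\begin{definition}
A tuple of squares $(\tau_1,\ldots,\tau_m)$ is \emph{$\nu$-transverse} if
$|G|\ge\nu$ on $\tau_1\times\ldots\times\tau_m$.
\end{definition}

This property is inherited by tuples of subsquares. To find transverse tuples we
need a very special case of a theorem of Wongkew \cite{Wo}, which is quick to
prove directly.

\begin{lemma}\label{curve}
The zero set of a nonzero polynomial $Q$ of degree at most $d$ on $\R^2$ meets at
most $C_dK$ squares in $\Col(1/K)$.
\end{lemma}

\begin{proof}
We use induction on $d$. The case of constant $Q$ is trivial. Of the $2(K+1)$ grid
lines, at most $d$ lie in the zero set, and each of the others contains at most $d$
zeros. So $Q$ has a zero on the boundary of only $O(dK)$ squares. If $Q$ has a zero
in a square but none on its boundary, then $Q$ has constant sign on the boundary,
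and hence an extremum in the interior. Both partial derivatives vanish there. One
of them is a nonzero polynomial of degree at most $d-1$, so there are at most
$C_{d-1}K$ such squares.
\end{proof}

Fix an integer $\Lambda>C_d$, where $d$ is the degree of $G$.

\begin{proposition}\label{select}
For each $K\ge\Lambda$ there are $\nu_K>0$ and $0<\rho_K\le1/K$ with the following
property. Let $S$ consist of $\Lambda K$ squares in $\Col(1/K)$, let
$\rho\le\rho_K$, and choose a subsquare $\sigma(\tau)\in\Col(\rho)$ of each
$\tau\in S$. Then $(\sigma(\tau_1),\ldots,\sigma(\tau_m))$ is $\nu_K$-transverse
for some $\tau_1,\ldots,\tau_m\in S$.
\end{proposition}

\begin{proof}
Pick arbitrary points $b_\tau\in\tau$, $\tau\in S$. By Lemma~\ref{curve}, no
nonzero polynomial of degree at most $d$ vanishes at all of them. View $G$ as a
polynomial in $a_2,\ldots,a_m$, and apply this fact to one of its nonzero
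coefficients. We get $\tau_1\in S$ with $G(b_{\tau_1},\cdot)\not\equiv0$. Treating
the remaining variables in turn, we find that
$$\max_{\tau_1,\ldots,\tau_m\in S}|G(b_{\tau_1},\ldots,b_{\tau_m})|>0.$$
By compactness, this maximum is at least some $2\nu_K>0$ independent of $S$ and of
the points. Now take $b_\tau=c_{\sigma(\tau)}$ and use the uniform continuity of
$G$ on $[0,1]^{2m}$.
\end{proof}

\section{Rescaling and localization}

For $\tau\in\Col(\rho)$ let $A_\tau$ be the affine map of $\R^n$ determined by
$A_\tau\Phi(u)=\Phi(c_\tau+\rho u)$. With the convention $\xi_0=1$,
\begin{equation}\label{affine}
(A_\tau\xi)_\alpha=\sum_{\beta\le\alpha}\binom\alpha\beta
c_\tau^{\alpha-\beta}\rho^{|\beta|}\xi_\beta .
\end{equation}
Define the box $U_\tau=A_\tau[-10,10]^n$. It has diameter $O(\rho)$, it lies within
$O(\rho^2)$ of the plane $\Phi(c_\tau)+V(c_\tau)$, and its projection to the first
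two coordinates is $c_\tau+[-10\rho,10\rho]^2$. Since $c_\tau\in[0,1-\rho]^2$,
\eqref{affine} also shows that $U_\tau\subset[-10,10]^n$. If
$\sigma=c_\tau+\rho\sigma'$ is a dyadic subsquare of $\tau$, then
$A_\sigma=A_\tau A_{\sigma'}$, and so $U_\sigma=A_\tau U_{\sigma'}\subset U_\tau$.

A \emph{$\delta$-family} is a collection of Schwartz functions $f_\theta$,
$\theta\in\Col(\delta)$, with $f_\theta$ having spectrum in $U_\theta$. For
$\tau\in\Col(\rho)$ with $\rho\ge\delta$ we write
$$f_\tau=\sum_{\theta\subset\tau}f_\theta,\qquad
[f]_\tau=\Big(\avg_{\theta\subset\tau}\|f_\theta\|_p^p\Big)^{1/p},$$
where $\avg$ is the arithmetic mean. The subscript is dropped when $\tau=[0,1]^2$.
The spectrum of $f_\tau$ lies in $U_\tau$. If $\sigma$ runs over the dyadic
subsquares of $\tau$ of a fixed side length at least $\delta$, then
\begin{equation}\label{tower}
\avg_\sigma\,[f]_\sigma^p=[f]_\tau^p,\qquad \avg_\sigma\,[f]_\sigma^q\le[f]_\tau^q.
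\end{equation}

Let $D(\delta)$ be the best constant such that $\|f\|_p\le D(\delta)[f]$ for all
$\delta$-families. The triangle inequality gives $D(\delta)\le\delta^{-2}$.
Replacing each $\widehat{f_\theta}$ with $\widehat{f_\theta}\circ A_\tau$
multiplies all $L^p$ norms by the same factor, and therefore
\begin{equation}\label{rescale}
\|f_\tau\|_p\le D(\delta/\rho)[f]_\tau,\qquad\tau\in\Col(\rho).
\end{equation}

Next, fix a Schwartz function $\psi$ with $\|\psi\|_p=1$ and spectrum in the unit
ball. The \emph{localization} of $F$ at the point $x$ and scale $R$ is
$$F^x(y)=\psi(y)F(x+Ry).$$
The value of $R$ will be specified each time. Fubini's theorem and Jensen's
inequality give
\begin{align}
\int\|F^x\|_p^p\,dx&=\|F\|_p^p,\label{fubini}\\
\|F^x\|_2^r&\lesssim_r\int|\psi(y)|^2|F(x+Ry)|^r\,dy,\qquad r\ge2.\label{jensen}
\end{align}
The spectrum of $f_\tau^x$ lies in $RU_\tau+B(0,1)$. When $\tau$ runs over
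$\Col(1/R)$, these sets have diameter $O(1)$ and overlap $O(1)$. By Bernstein and
Plancherel, for each $\tau\in\Col(1/R)$ and $S\subset\Col(1/R)$,
\begin{equation}\label{orth}
\|f_\tau^x\|_p+\|f_\tau^x\|_\infty\lesssim\|f_\tau^x\|_2,\qquad
\Big\|\sum_{\tau\in S}f_\tau^x\Big\|_2^2\lesssim\sum_{\tau\in S}\|f_\tau^x\|_2^2 .
\end{equation}

\section{The main inequality}

For $\delta\le\rho$ let $M(\rho)=M_{\nu,\delta}(\rho)\ge0$ be the best constant such
that
\begin{equation}\label{defM}
\int\prod_{j=1}^m|f_{j,\tau_j}|^q\le M(\rho)^p\prod_{j=1}^m[f_j]_{\tau_j}^q
\end{equation}
for all $\delta$-families $f_1,\ldots,f_m$ and all $\nu$-transverse tuples of
squares $\tau_j\in\Col(\rho)$. H\"older's inequality and \eqref{rescale} show that
\begin{equation}\label{trivial}
M(\rho)\le D(\delta/\rho).
\end{equation}
A translate of a $\delta$-family is a $\delta$-family with the same norms. Apply
\eqref{jensen} with $r=q\ge2$ to each factor below, with its own variable $y_j$.
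Then integrate in $x$ first, using \eqref{defM} for the families
$f_j(\cdot+Ry_j)$. We obtain, at any scale $R$,
\begin{equation}\label{local}
\int\prod_{j=1}^m\|f_{j,\tau_j}^x\|_2^q\,dx
\lesssim M(\rho)^p\prod_{j=1}^m[f_j]_{\tau_j}^q .
\end{equation}

\begin{proposition}\label{key}
If $\delta\le\rho^2$ then
$$M(\rho)^2\lesssim_\nu\rho^{-1}M(\rho^2)\,D(\delta/\rho).$$
\end{proposition}

\begin{proof}
Let $f_j,\tau_j$ be as in \eqref{defM}, put $F_j=f_{j,\tau_j}$, and localize at
scale $R=\rho^{-2}$. The spectrum of $F_j^x$ lies within $O(1)$ of a translate of
$V(c_{\tau_j})$. Since $mq=p$ and $\|\psi\|_p=1$, Corollary~\ref{flat} and
Cauchy--Schwarz give
\begin{equation}\label{split}
\begin{split}
\Big(\int\prod_j|F_j|^q\Big)^2
&=\Big(\iint\prod_j|F_j^x(y)|^q\,dy\,dx\Big)^2\\
&\lesssim_\nu\Big(\int\prod_j\|F_j^x\|_2^q\,dx\Big)
\Big(\int\prod_j\|F_j^x\|_p^q\,dx\Big).
\end{split}
\end{equation}
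By H\"older's inequality, \eqref{fubini} and \eqref{rescale}, the last integral is
at most $D(\delta/\rho)^p\prod_j[f_j]_{\tau_j}^q$.

For the other integral, let $\sigma_j$ run over the $\rho^{-2}$ squares of
$\Col(\rho^2)$ inside $\tau_j$. By \eqref{orth} and $q\ge2$,
$$\|F_j^x\|_2^q
\lesssim\Big(\rho^{-2}\avg_{\sigma_j}\|f_{j,\sigma_j}^x\|_2^2\Big)^{q/2}
\le\rho^{-q}\avg_{\sigma_j}\|f_{j,\sigma_j}^x\|_2^q.$$
Multiply these inequalities and integrate. Every tuple $(\sigma_1,\ldots,\sigma_m)$
is $\nu$-transverse, so \eqref{local} and \eqref{tower} yield
$$\int\prod_j\|F_j^x\|_2^q\,dx
\lesssim\rho^{-p}M(\rho^2)^p\prod_j\avg_{\sigma_j}\,[f_j]_{\sigma_j}^q
\le\rho^{-p}M(\rho^2)^p\prod_j[f_j]_{\tau_j}^q.$$
Insert both bounds in \eqref{split} and take $p$-th roots.
\end{proof}

\section{From multilinear to linear decoupling}

\begin{proposition}\label{BG}
There is a constant $C_0$, independent of $K$, such that for $K\ge\Lambda$ and
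$\delta\le\rho\le\rho_K$
$$D(\delta)\le C_0K\,D(K\delta)+C_0\rho^{-3}M_{\nu_K,\delta}(\rho).$$
\end{proposition}

\begin{proof}
Let $f$ be a $\delta$-family, and localize at scale $R=K$. Fix $x$, and write
$\lambda_\tau=\|f_\tau^x\|_2$ for $\tau\in\Col(1/K)$. Let $S$ consist of the
$\Lambda K$ squares with the largest $\lambda_\tau$. Using
$\|F\|_p^p\le\|F\|_\infty^{p-2}\|F\|_2^2$, then \eqref{orth}, and then H\"older's
inequality,
$$\Big\|\sum_{\tau\in S}f_\tau^x\Big\|_p^p
\lesssim\Big(\sum_{\tau\in S}\lambda_\tau\Big)^{p-2}\sum_{\tau\in S}\lambda_\tau^2
\le(\Lambda K)^{p-2}\sum_{\tau\in S}\lambda_\tau^p.$$

By the triangle inequality, each $\tau\in S$ contains a square
$\sigma(\tau)\in\Col(\rho)$ with
$\lambda_\tau\le(K\rho)^{-2}\|f_{\sigma(\tau)}^x\|_2$. Proposition~\ref{select}
provides a $\nu_K$-transverse tuple $(\sigma_1,\ldots,\sigma_m)$ of these squares.
Hence, by \eqref{orth} and the choice of $S$,
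$$\Big\|\sum_{\tau\notin S}f_\tau^x\Big\|_p
\lesssim K^2\min_{\tau\in S}\lambda_\tau
\le\rho^{-2}\prod_j\|f_{\sigma_j}^x\|_2^{1/m}.$$
Combining the two estimates, we have for every $x$
$$\|f^x\|_p^p\lesssim K^{p-2}\sum_{\tau\in\Col(1/K)}\|f_\tau^x\|_2^p
+\rho^{-2p}\sum_{(\sigma_1,\ldots,\sigma_m)}\prod_j\|f_{\sigma_j}^x\|_2^q,$$
where the last sum is over all $\nu_K$-transverse tuples from $\Col(\rho)$.

Now integrate in $x$. The left hand side gives $\|f\|_p^p$. By \eqref{jensen},
\eqref{rescale} and \eqref{tower}, the first term on the right contributes at most a
constant times
$$K^{p-2}\sum_\tau\|f_\tau\|_p^p\le K^pD(K\delta)^p[f]^p.$$
By \eqref{local} and \eqref{tower}, the second contributes at most a constant times
$$\rho^{-2p}M(\rho)^p\Big(\sum_{\sigma\in\Col(\rho)}[f]_\sigma^q\Big)^m
\le\rho^{-2p-2m}M(\rho)^p[f]^p.$$
None of these constants depends on $K$. Since $2m\le p$, the result follows.
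\end{proof}

\section{The proof of Theorem \ref{main}}\label{sproof}

We first treat the endpoint $p=2n-2$.

\begin{theorem}\label{endpoint}
For each $\epsilon>0$ we have $D(\delta)\lesssim_\epsilon\delta^{-1-\epsilon}$.
\end{theorem}

\begin{proof}
Fix an integer $l\ge6/\epsilon$. We will show that if
$D(\delta)\lesssim\delta^{-\gamma}$ for some $\gamma\ge1+\epsilon$, then
$D(\delta)\lesssim\delta^{-\gamma'}$ with $\gamma'=\gamma-2^{-l}$. Starting from
$\gamma=2$, finitely many such steps prove the theorem. In this proof the implicit
constants may depend on everything except $\delta$ and $\rho$.

Since $2^{-l}<\epsilon$, we have $\gamma'>1$. Fix $K\ge\Lambda$ so large that
$C_0K^{1-\gamma'}\le\frac12$, and let $\nu=\nu_K$. We claim that for $0\le i\le l$
\begin{equation}\label{gain}
M(\rho)\lesssim(\rho/\delta)^\gamma\rho^{i\epsilon/2}
\qquad\text{whenever }\delta\le\rho^{2^i}.
\end{equation}
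For $i=0$ this follows from \eqref{trivial}. If it holds for $i$, and
$\delta\le\rho^{2^{i+1}}$, then Proposition~\ref{key} gives
$$M(\rho)^2\lesssim\rho^{-1}\cdot(\rho^2/\delta)^\gamma\rho^{i\epsilon}
\cdot(\rho/\delta)^\gamma
=(\rho/\delta)^{2\gamma}\rho^{\gamma-1+i\epsilon}
\le(\rho/\delta)^{2\gamma}\rho^{(i+1)\epsilon}.$$
This proves the claim.

Choose $\rho$ with $\delta^{2^{-l}}\le\rho<2\delta^{2^{-l}}$. Since
$l\epsilon/2\ge3$, the case $i=l$ of \eqref{gain} implies
$$\rho^{-3}M(\rho)\lesssim\delta^{-\gamma}\rho\lesssim\delta^{-\gamma'}.$$
For all but finitely many $\delta$ we have $\rho\le\rho_K$, and then
Proposition~\ref{BG} gives
$$\delta^{\gamma'}D(\delta)\le\tfrac12(K\delta)^{\gamma'}D(K\delta)+O(1).$$
By induction on the scale, $\delta^{\gamma'}D(\delta)$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It remains to interpolate and to insert the weight. We write $r\in[2,\infty)$ for a
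general exponent, and set
$$\Gamma(r)=1-\frac2r\quad(2\le r\le p),\qquad
\Gamma(r)=2-\frac{2n}r\quad(r\ge p).$$
The two formulas agree at $r=p$. The bounds in Theorem~\ref{main} all read
$D_k(N,r)\lesssim_{\epsilon,r} N^{\Gamma(r)/k+\epsilon}$.

Let $\chi$ be smooth, supported in $[-10,10]^n$, and equal to $1$ near $[-9,9]^n$.
For $\theta\in\Col(\delta)$ let $T_\theta$ be the Fourier multiplier with symbol
$\chi\circ A_\theta^{-1}$. Its kernel has $L^1$ norm $O(1)$. Consider the operator
$(F_\theta)_\theta\mapsto\sum_\theta T_\theta F_\theta$ from $l^rL^r$ to $L^r$. Its
norm is $O(1)$ for $r=2$, since the boxes $U_\theta$ have bounded overlap. It is
$O(\delta^{-1+2/p-\epsilon})$ for $r=p$, by Theorem~\ref{endpoint} and the density
of Schwartz functions. It is $O(\delta^{-2})$ for $r=\infty$. By the Riesz--Thorin
theorem,
\begin{equation}\label{interp}
\Big\|\sum_\theta F_\theta\Big\|_r\lesssim_\epsilon\delta^{-\Gamma(r)-\epsilon}
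\Big(\sum_\theta\|F_\theta\|_r^r\Big)^{1/r}
\end{equation}
whenever each $F_\theta\in L^r$ has spectrum in $A_\theta[-9,9]^n$, because then
$T_\theta F_\theta=F_\theta$.

Now consider any family of squares $\Delta$ of side length $N^{-1/k}$ that meet
$[0,1]^2$ and have overlap $O(1)$. Let $g_\Delta$ be integrable and supported in
$\Delta$. Choose $\delta$ with $N^{-1/k}\le\delta<2N^{-1/k}$, and assign each
$\Delta$ to a square $\theta\in\Col(\delta)$ that meets it. Each $\theta$ receives
$O(1)$ squares. They lie in $c_\theta+\delta[-1,2]^2$, so they satisfy
$\Phi(\Delta)\subset A_\theta[-8,8]^n$.

Let $\varphi\ge0$ be a nonzero Schwartz function with spectrum in $B(0,\kappa)$, and
put
$$\eta_0=\varphi*(1+|\cdot|)^{-100n/r},\qquad
\eta(x)=\eta_0\Big(\frac{x-c(B)}N\Big).$$
Then $\eta^r\sim w_B$, and $\eta$ has spectrum in $B(0,\kappa/N)$. The linear part
of $A_\theta^{-1}$ has norm $O(\delta^{-k})=O(N)$. So if $\kappa$ is a small enough
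constant, the function
$$F_\theta=\eta\sum_{\Delta\text{ assigned to }\theta}Eg_\Delta\in L^r$$
has spectrum in $A_\theta[-9,9]^n$. Thus \eqref{interp} gives
\begin{equation}\label{final}
\Big\|\sum_\Delta Eg_\Delta\Big\|_{L^r(w_B)}
\lesssim_{\epsilon,r}N^{\Gamma(r)/k+\epsilon}
\Big(\sum_\Delta\|Eg_\Delta\|_{L^r(w_B)}^r\Big)^{1/r}.
\end{equation}
Taking $g_\Delta=g1_\Delta$ for a tiling finishes the proof.
\end{proof}

\begin{remark}\label{covers}
The definition in \cite{BD} allows finitely overlapping covers, and the arguments
there treat $Eg$ as the sum of its pieces. Inequality \eqref{final} applies to every
such cover and every splitting $g=\sum g_\Delta$. If the cover carries a partition
of unity $(\phi_\Delta)$ that is smooth at scale $N^{-1/k}$, one may also keep
$E(g1_\Delta)$ on the right hand side. Indeed, $E(g\phi_\Delta)$ is the convolution
of $E(g1_\Delta)$, in the first two variables, with an $L^1$-normalized bump at
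scale $N^{1/k}\le N$, and this convolution is bounded on $L^r(w_B)$. Some such
convention is necessary. Placing masses $-1,1,-1$ just before, inside and just after
a very thin overlap makes every $E(g1_\Delta)$ small, while $|Eg|$ stays close to
$1$ on $B$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BBFL} J. Bennett, N. Bez, T. C. Flock and S. Lee, \emph{Stability of the
Brascamp--Lieb constant and applications}, Amer. J. Math. 140 (2018), 543--569.

\bibitem{BCCT} J. Bennett, A. Carbery, M. Christ and T. Tao, \emph{The
Brascamp--Lieb inequalities: finiteness, structure and extremals}, Geom. Funct.
Anal. 17 (2008), 1343--1415.

\bibitem{BD15} J. Bourgain and C. Demeter, \emph{The proof of the $l^2$ decoupling
conjecture}, Ann. of Math. (2) 182 (2015), 351--389.

\bibitem{BD} J. Bourgain and C. Demeter, \emph{Mean value estimates for Weyl sums in
two dimensions}, J. Lond. Math. Soc. (2) 94 (2016), 814--838.

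\bibitem{BDG} J. Bourgain, C. Demeter and S. Guo, \emph{Sharp bounds for the cubic
Parsell--Vinogradov system in two dimensions}, Adv. Math. 320 (2017), 827--875.

\bibitem{BG} J. Bourgain and L. Guth, \emph{Bounds on oscillatory integral operators
based on multilinear estimates}, Geom. Funct. Anal. 21 (2011), 1239--1295.

\bibitem{GLYZ} S. Guo, Z. K. Li, P.-L. Yung and P. Zorin-Kranich, \emph{A short proof
of $\ell^2$ decoupling for the moment curve}, Amer. J. Math. 143 (2021), 1983--1998.

\bibitem{GOZZ} S. Guo, C. Oh, R. Zhang and P. Zorin-Kranich, \emph{Decoupling
inequalities for quadratic forms}, Duke Math. J. 172 (2023), 387--445.

\bibitem{GZ} S. Guo and R. Zhang, \emph{On integer solutions of Parsell--Vinogradov
systems}, Invent. Math. 218 (2019), 1--81.

\bibitem{GZK} S. Guo and P. Zorin-Kranich, \emph{Decoupling for moment manifolds
associated to Arkhipov--Chubarikov--Karatsuba systems}, Adv. Math. 360 (2020),
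106889.

\bibitem{Li} Z. K. Li, \emph{An $l^2$ decoupling interpretation of efficient
congruencing: the parabola}, Rev. Mat. Iberoam. 37 (2021), 1761--1802.

\bibitem{LW} L. H. Loomis and H. Whitney, \emph{An inequality related to the
isoperimetric inequality}, Bull. Amer. Math. Soc. 55 (1949), 961--962.

\bibitem{PPW} S. T. Parsell, S. M. Prendiville and T. D. Wooley, \emph{Near-optimal
mean value estimates for multidimensional Weyl sums}, Geom. Funct. Anal. 23 (2013),
1962--2024.

\bibitem{Wo} R. Wongkew, \emph{Volumes of tubular neighbourhoods of real algebraic
varieties}, Pacific J. Math. 159 (1993), 177--184.

\bibitem{Woo} T. D. Wooley, \emph{Nested efficient congruencing and relatives of
Vinogradov's mean value theorem}, Proc. Lond. Math. Soc. (3) 118 (2019), 942--1016.

\end{thebibliography}
\end{document}
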